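\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gev}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Divergence of the Lindstedt series for lower-dimensional\\
invariant tori under trigonometric perturbations}
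\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the perturbation series of the non-degenerate lower-dimensional tori
which originate from a resonant torus of a system of rotators. These series are
usually treated by resummation, in the expectation that they diverge. We prove
that they do, for every potential which is a trigonometric polynomial in the
non-resonant angles and for almost all values of the frequencies, of the kinetic
matrix and of one coupling constant. There are exactly two exceptions: the
series is zero, or only one frequency enters the problem. For every prescribed
non-resonant frequency vector we find the exact Gevrey order of the series for
almost all trigonometric polynomials of any given degree. We also give an explicit
potential with three harmonics, in both a convex and a non-convex system, whose
series diverges for almost all positive frequencies. The proofs combine the tree
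expansion with potential theory; the main step is to exclude cancellations in
the residues of the resummed series.
\end{abstract}

\section{Introduction}\label{sec:1}

We deal with a system of $d+r$ coupled rotators, with $d\ge2$ and $r\ge1$,
whose Hamiltonian is
\begin{equation}\label{eq:H}
H(\theta,I)=\frac12\,I\cdot QI+\e f(\theta),\qquad
f(\al,\be)=f_0(\be)+\mu f_1(\al,\be).
\end{equation}
Here $\theta=(\al,\be)\in\T^d\times\T^r$, $I\in\R^{d+r}$, the matrix $Q$ is
symmetric, and $\mu$ is a coupling constant. The functions $f_0,f_1$ are
real-analytic, and
\[
f_1(\al,\be)=\sum_{\nu\in S}\hat f_\nu(\be)\,\ee^{\ii\nu\cdot\al},
\qquad \hat f_\nu\not\equiv0,
\]
for a finite set $S\subset\Z^d\setminus\{0\}$. Every real-analytic potential
which is a trigonometric polynomial in $\al$ has this form. The angles satisfy
\begin{equation}\label{eq:motion}
\ddot\theta=-\e\,Q\,\partial f(\theta),
\end{equation}
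where $\partial=(\partial_\al,\partial_\be)$. We take \eqref{eq:motion} as the
definition of the system also when $Q$ is singular.

Let $\om\in\R^d$ be non-resonant, that is $\om\cdot\nu\ne0$ for all integer
$\nu\ne0$. Let $\be_0$ be a critical point of $f_0$ whose Hessian
$M:=\partial_\be^2f_0(\be_0)$ is invertible. Then \eqref{eq:motion} has a formal
solution
\begin{equation}\label{eq:series}
\theta(t)=(\om t,\be_0)+\sum_{k\ge1}\e^k u^{(k)}(\om t),\qquad
u^{(k)}=(a^{(k)},b^{(k)}):\T^d\to\R^d\times\R^r,
\end{equation}
constructed in Section \ref{sec:2}. This is the \emph{Lindstedt series} of the
$d$-dimensional torus $\be=\be_0$. With $\|\cdot\|$ the supremum norm on
$\T^d$, we say that it \emph{diverges} if $\sup_k\|u^{(k)}\|^{1/k}=\infty$.
Its \emph{Gevrey order} and the \emph{Diophantine exponent} of $\om$ are
\[
\gev:=\limsup_{k\to\infty}\frac{\log\|u^{(k)}\|}{k\log k},\qquad
\tau(\om):=\limsup_{|\nu|\to\infty}\frac{-\log|\om\cdot\nu|}{\log|\nu|},
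\]
where $|\nu|=|\nu_1|+\ldots+|\nu_d|$. One always has $\tau(\om)\ge d-1$, with
equality for almost all $\om$.

A subset of $\C^p$ is \emph{pluripolar} if some plurisubharmonic function,
not identically $-\infty$, equals $-\infty$ on it \cite{K}. Such a set meets
$\R^p$ in a set of Lebesgue measure zero, and for $p=1$ it has Hausdorff
dimension zero. Our main result is the following classification.

\begin{theorem}\label{thm:1}
Let $f_0,f_1,\be_0$ be as above, and consider the two conditions
\begin{itemize}
\item[\rm(a)] $\partial f_1(\al,\be_0)=0$ for all $\al\in\T^d$;
\item[\rm(b)] $S$ is contained in a line through the origin.
\end{itemize}
If {\rm(a)} or {\rm(b)} holds, the Lindstedt series has positive radius of
convergence for all non-resonant $\om$ and all $Q,\mu$. Otherwise there is a
countable union $\NN$ of proper algebraic cones in $\R^d$ such that, for every
non-resonant $\om\notin\NN$, the series diverges for all $(Q,\mu)$ outside a
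pluripolar set.
\end{theorem}

\begin{rmk}
For $d=2$ only countably many ratios $\om_1/\om_2$ are excluded. An exceptional
set of parameters cannot be avoided: the series vanishes for $\mu=0$, and it
reduces to that of a maximal KAM torus if $f_1=f_1(\al)$ and $Q$ is block
diagonal.
\end{rmk}

If $f_1$ is allowed to vary, then $\om$ and $Q$ can be prescribed and the rate
of divergence can be computed. Let $\PP_N$ be the space of trigonometric
polynomials in $(\al,\be)$ with harmonics $0<|\nu|\le N$ in $\al$ and degree at
most $N$ in each $\be_i$. Let $Q_{\be\be}$ be the lower right $r\times r$ block
of $Q$.

\begin{theorem}\label{thm:2}
Fix $f_0$ and $\be_0$ as above, $\mu=1$, any non-resonant $\om$, any $Q$ with
$\det Q_{\be\be}\ne0$, and any $N\ge1$. For all $f_1\in\PP_N$ outside a
pluripolar set one has $\gev=2\tau(\om)$.
\end{theorem}

Finally, the whole Hamiltonian can be prescribed in a concrete case.

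\begin{theorem}\label{thm:3}
Let $d=2$, $r=1$, $Q=\diag(\gamma,\gamma,1)$ with $\gamma\ge-1$, and
\begin{equation}\label{eq:model}
f(\al,\be)=\cos\be+\mu_1\cos(\al_1+\be)+\mu_2\cos(\al_2-\be),
\qquad\mu_1\mu_2\ne0 .
\end{equation}
For $\be_0\in\{0,\pi\}$ and almost all $\om\in(0,\infty)^2$ one has $\gev=2$.
\end{theorem}

The value $\gamma=1$ gives the standard convex system, $\gamma=0$ a
quasi-periodically forced pendulum, and $\gamma=-1$ the non-convex Hamiltonian
of Corsi, Feola and Gentile \cite{CFG}, which was the starting point of this
work. In \cite{CFG} the perturbation series is shown to converge when
infinitely many identities hold, which in particular force $f_0$ to be constant.
In all other cases it is resummed, and its convergence is left undecided.

The question is older. For maximal Diophantine tori the Lindstedt series
converges \cite{Mo,E}. For the hyperbolic tori born at a resonance \cite{T},
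Jorba, de la Llave and Zou \cite{JLZ} and Gallavotti and Gentile \cite{GG}
proved that the series is asymptotic to the torus, in a complex domain which has
$\e=0$ on its boundary. Divergence has been expected since then; see also the
review \cite{G}. Costin, Gallavotti, Gentile and Giuliani \cite{CGGG} proved
Borel summability in $\sqrt\e$ for two frequencies of constant type. For maps
with trigonometric potential, Bustamante and de la Llave \cite{BL} obtained
Gevrey upper bounds. They also gave reasons to expect zero radius of
convergence, noting that the argument does not rigorously apply to trigonometric
polynomials. We know of no earlier proof of divergence for a trigonometric
potential and a Diophantine frequency vector.

By Theorem \ref{thm:2} the hyperbolic tori are typically not analytic at $\e=0$.
Moreover the Borel transform $\sum_k u^{(k)}p^{2k}/(2k)!$ typically has zero
radius of convergence if $\tau(\om)>1$, so that the result of \cite{CGGG} does
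not extend to $d\ge3$.

The source of the divergence is the resonance between $\om\cdot\nu$ and a normal
frequency, which takes place at $|\e|\approx(\om\cdot\nu)^2$. If $f_1$ contained
all harmonics, these resonances would be excited already at first order in
$\mu$. When $S$ is finite, a nearly resonant harmonic $\nu$ appears only at
orders at least proportional to $|\nu|$. Its amplitude is then a sum of exponentially
many terms with unrelated phases, and the difficulty is to show that they do not
cancel.

We borrow several ideas. The tree expansion and the summation of chains follow
\cite{GG,CFG}. The use of polynomial dependence on parameters to propagate
divergence is due to Ilyashenko \cite{I} and, in its potential-theoretic form,
to P\'erez-Marco \cite{PM}. Positivity of extremal harmonics was exploited by
Davie \cite{D} for the semistandard map, and adjacent vertices of the Newton
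polytope by Kozlov and Treshchev \cite{KT} in the study of integrability.

Theorems \ref{thm:2} and \ref{thm:3} are proved in Section \ref{sec:3}, and
Theorem \ref{thm:1} in Section \ref{sec:4}.

\section{The formal expansion}\label{sec:2}

Write $u=(a,b)=\sum_{k\ge1}\e^ku^{(k)}$ and
$F(\psi):=\partial f((\psi,\be_0)+u(\psi))$, and denote Fourier coefficients in
$\psi$ by a subscript. We define $u$ by
\begin{subequations}\label{eq:fourier}
\begin{align}
&(\om\cdot\nu)^2u_\nu=\e\,QF_\nu,\qquad\nu\ne0,\label{eq:range}\\
&a_0=0,\qquad (F_0)_\be=0 .\label{eq:bif}
\end{align}
\end{subequations}
At order $k$, equation \eqref{eq:range} gives $u^{(k)}_\nu$ for $\nu\neq0$ in
terms of lower orders. Then \eqref{eq:bif} determines $b_0^{(k)}$, which appears
there only through $Mb_0^{(k)}$. The remaining condition $(F_0)_\al=0$ is
automatic. Indeed, the average of $\partial_{\psi_j}[f((\psi,\be_0)+u)]$ is
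\[
0=(F_0)_{\al_j}+\e\sum_{\nu\ne0}\ii\nu_j(\om\cdot\nu)^{-2}\,F_{-\nu}\cdot QF_\nu ,
\]
and the summand is odd in $\nu$. So \eqref{eq:series} solves \eqref{eq:motion}
formally. The recursion makes sense also for complex $\om$, $Q$, $\mu$ and
$f_1$, as long as no divisor vanishes.

\subsection{Diagrammatic rules}\label{sec:2.1}

Set $\MM:=\diag(0,M)$ and $G_0:=-\diag(0,M^{-1})$, in blocks of sizes $d$ and
$r$. Then \eqref{eq:bif} reads $u_0=G_0(F_0-\MM u_0)$. Expanding $F$ in powers
of $u$ and iterating this equation together with \eqref{eq:range}, one obtains
the following representation.

We use planar rooted trees, oriented toward the root. Each node $v$ has one
exiting line and $p_v\ge0$ entering lines, and it is a \emph{leaf} if $p_v=0$.
The line exiting the last node is the \emph{root line}. Each node carries a
\emph{mode} $\nu_v\in S\cup\{0\}$. The \emph{momentum} $\nu_\ell$ of a line
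$\ell$ is the sum of the modes of the nodes which precede it. The \emph{node
factor} of $v$ is the tensor
\[
\frac{1}{p_v!}\,\partial^{p_v+1}\big(\mu\hat f_{\nu_v}(\be)\ee^{\ii\nu_v\cdot\al}\big)
\quad\text{if }\nu_v\ne0,\qquad\quad
\frac{1}{p_v!}\,\partial^{p_v+1}f_0(\be)\quad\text{if }\nu_v=0,
\]
computed at $(0,\be_0)$. The \emph{propagator} of $\ell$ is
$Q/(\om\cdot\nu_\ell)^2$ if $\nu_\ell\ne0$, and $G_0$ if $\nu_\ell=0$.

A node with $\nu_v=0$ and $p_v=1$ is called \emph{trivial}; its factor is $\MM$.
Two configurations are forbidden: leaves with zero mode, whose factor would
vanish, and trivial nodes whose exiting line has zero momentum, which are
removed by the subtraction of $\MM u_0$.

The \emph{order} of a tree is the number of its lines with non-zero momentum.
Its \emph{value} is the vector obtained by contracting the node factors with the
propagators. The coefficient $u_\nu^{(k)}$ is the sum of the values of the trees
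of order $k$ whose root line has momentum $\nu$.

\subsection{Dimensional bounds}\label{sec:2.2}

\begin{lemma}\label{lem:bounds}
Suppose that $|\nu|\le N$ on $S$. A tree of order $k$ has at most $3k$ nodes,
and all its momenta satisfy $|\nu_\ell|\le Nk$. The coefficient $u_\nu^{(k)}$ is
a polynomial, homogeneous of degree $k$ in $Q$ and of degree at most $3k$ in
$\mu f_1$. Moreover
\begin{equation}\label{eq:upper}
\sum_\nu|u^{(k)}_\nu|\le C^k\Big(\min_{0<|\nu|\le Nk}|\om\cdot\nu|\Big)^{-2k},
\end{equation}
with $C$ independent of $k$ and of $\om\in\C^d$. The minimum can be restricted
to the lattice generated by $S$.
\end{lemma}

\begin{proof}
Lines exiting leaves have non-zero momentum. So there are at most $k$ leaves,
and fewer than $k$ nodes with $p_v\ge2$. If $p_v=1$ and the line exiting $v$ has
zero momentum, then $v$ is not trivial and its entering line has non-zero
momentum; there are at most $k$ such nodes. All remaining nodes are among the
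$k$ nodes with non-zero exiting momentum. This gives the bound $3k$.

A non-zero momentum $\nu_\ell$ is unchanged if we delete all subtrees preceding
$\ell$ whose root lines have zero momentum. At most $k$ nodes are then left, so
$|\nu_\ell|\le Nk$. The statement on the degrees follows from the rules.
Finally, the number of trees of order $k$ grows at most exponentially, the node
factors are bounded by $C^{p_v+1}$ by Cauchy's estimates, and each tree has $k$
divisors.
\end{proof}

\begin{rmk}\label{rmk:easy}
By \eqref{eq:upper} one always has $\gev\le2\tau(\om)$. The first assertion of
Theorem \ref{thm:1} also follows. Under (a) all leaves have zero factor, so
$u=0$. Under (b) all momenta are multiples of one integer vector, so the
divisors are bounded from below.
\end{rmk}

\section{Conditions of divergence for the formal expansion}\label{sec:3}

In this section we treat two situations in which a family of trees with the same
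phase can be separated from all the others. The separation is obtained by
differentiating with respect to a parameter in the first, and by looking at a
pole in $\om$ in the second.

\subsection{Dependence on the parameters}\label{sec:3.1}

For a polynomial $P$ on $\C^p$ of degree at most $D$, let $\|P\|_*$ be the
maximum of $|P|$ on the closed unit polydisc. The maximum principle, applied on
complex lines through the origin, gives
\begin{equation}\label{eq:bernstein}
|P(z)|\le\|P\|_*\max\{1,|z_1|,\ldots,|z_p|\}^D .
\end{equation}
The next lemma is a version of the argument of \cite{PM}.

\begin{lemma}\label{lem:polar}
Let $P_n\not\equiv0$, $n\ge1$, be polynomials on $\C^p$ of degree at most
$D_n\ge1$. For every $z$ outside a pluripolar set one has
$|P_n(z)|\ge\ee^{-n^2D_n}\|P_n\|_*$ for all large $n$.
\end{lemma}

\begin{proof}
The functions $v_n:=D_n^{-1}\log(|P_n|/\|P_n\|_*)$ are plurisubharmonic. By
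\eqref{eq:bernstein} they are bounded above on each polydisc, uniformly in $n$.
Hence $v:=\sum_nn^{-2}v_n$ is plurisubharmonic or identically $-\infty$.

By Mahler's inequality \cite{Ma}, the sum of the moduli of the coefficients of
$P_n$ is at most $2^{pD_n}\exp\langle\log|P_n|\rangle$, where
$\langle\cdot\rangle$ is the average over $|z_1|=\ldots=|z_p|=1$. So
$\langle v_n\rangle\ge-p\log2$, and $\langle v\rangle>-\infty$ by monotone
convergence. Thus $\{v=-\infty\}$ is pluripolar. Outside this set the series
converges, so that $n^{-2}v_n(z)\to0$.
\end{proof}

\subsection{Chains: proof of Theorem \ref{thm:2}}\label{sec:3.2}

We regard $u_\nu^{(k)}$ as a polynomial on the complexification of $\PP_N$.

\begin{lemma}\label{lem:chain}
Under the assumptions of Theorem \ref{thm:2} there is $c>0$ such that, for all
$\nu\ne0$ and $k\ge|\nu|$, some component $P$ of $b_\nu^{(k)}$ satisfies
\[
\|P\|_*\ge c^k\,|\nu|^{-2|\nu|}\,|\om\cdot\nu|^{-2(k-|\nu|+1)} .
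\]
\end{lemma}

\begin{proof}
Let $\eta\in\C^r$ be an eigenvector of $Q_{\be\be}M$, with eigenvalue
$\lambda\ne0$. With $x=\be-\be_0$, set
\[
A(\be)=\sum_i(M\eta)_i\sin x_i,\qquad
B(\be)=\sum_iM_{ii}(1-\cos x_i)+\sum_{i<j}M_{ij}\sin x_i\sin x_j .
\]
Let $E$ be the set of the coordinate vectors $\mathrm{sign}(\nu_i)\,e_i$ with
$\nu_i\ne0$. Fix $e\in E$, and consider
\[
f_1=z\,A(\be)\,\ee^{\ii e\cdot\al}+B(\be)\sum_{e'\in E}\ee^{\ii e'\cdot\al},
\qquad z\in\C .
\]
A leaf has factor $z\,(0,M\eta)$ if its mode is $e$, and zero otherwise. So only
trees with one leaf contribute to the derivative at $z=0$. In these trees all
the other nodes have factor $\MM$, and no momentum vanishes. Therefore
\begin{equation}\label{eq:chain}
\partial_zb_\nu^{(k)}\big|_{z=0}
=\lambda^k\eta\,\sum\,\prod_{i=1}^k(\om\cdot\nu^{(i)})^{-2},
\end{equation}
where the sum is over the sequences with $\nu^{(1)}=e$, $\nu^{(k)}=\nu$ and
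$\nu^{(i+1)}-\nu^{(i)}\in E\cup\{0\}$.

All terms of the sum are positive. We keep one for which $\nu^{(i)}=\nu$ for
$i\ge|\nu|$, and bound its other divisors by $|\om\cdot\nu^{(i)}|\le|\om||\nu|$.
On the other hand, for $|z|\le1$ the function $f_1$ stays in a bounded set
independent of $\nu$. By Cauchy's estimate and \eqref{eq:bernstein}, the
derivative at $z=0$ of each component $P$ is then at most $C^k\|P\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose integer vectors $\nu_n$ with $\log|\nu_n|\ge n^3$ and
$-\log|\om\cdot\nu_n|/\log|\nu_n|\to\tau(\om)$. Set $k_n=n|\nu_n|$, so that
$\log k_n/\log|\nu_n|\to1$. Lemma \ref{lem:chain} gives components $P_n$ of
$b^{(k_n)}_{\nu_n}$ with
\[
\liminf_{n\to\infty}\frac{\log\|P_n\|_*}{k_n\log k_n}\ge2\tau(\om).
\]
Apply Lemma \ref{lem:polar} with $D_n=3k_n$. Since $n^2D_n=o(k_n\log k_n)$, we
obtain $\gev\ge2\tau(\om)$ outside a pluripolar set. The opposite inequality is
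in Remark \ref{rmk:easy}.
\end{proof}

\begin{rmk}
For the maps $\theta_{t+1}-2\theta_t+\theta_{t-1}=-\e Q\,\partial f(\theta_t)$
the divisors are $4\sin^2(\om\cdot\nu/2)$, which are again positive and even in
$\nu$. The same proof gives Theorem \ref{thm:2} for all $d\ge1$, with
$|\sin(\om\cdot\nu/2)|$ in place of $|\om\cdot\nu|$ in the definitions of
non-resonance and of $\tau(\om)$.
\end{rmk}

\begin{rmk}
The series (2.4) of \cite{CFG} is slightly different from \eqref{eq:series}:
one imposes only \eqref{eq:range}, with $u_0=0$ and $\be_0$ arbitrary. Take
$f=(1-\cos\be)(1+\sum_i\cos\al_i)$ there. Then
$\ee^{\ii k\be_0}b_\nu^{(k)}$ is a polynomial of degree at most $2k$ in
$\ee^{\ii\be_0}$. Since all leaves vanish at $\be_0=0$, the derivative
$\partial_{\be_0}b_\nu^{(k)}$ at that point is a sum over chains. Its terms are
non-negative, and they include those of the sum in \eqref{eq:chain} with weights
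at least $2^{-k}$. The proof above then shows that this series diverges for
every non-resonant $\om$ and all $\be_0$ outside a set of Hausdorff dimension
zero.
\end{rmk}

\subsection{An explicit potential: proof of Theorem \ref{thm:3}}\label{sec:3.3}

Since $u^{(k)}$ is homogeneous in $\om$, we may take $\om=(\rho,1)$. Let
$m,n\ge1$ be coprime, with $\rho_*:=n/m$ in a fixed bounded interval. Set
$\nu=(m,-n)$ and $k_0=m+n$. Constants below do not depend on $m$, $n$ or $k$.

\begin{lemma}\label{lem:pole}
For the system of Theorem \ref{thm:3} and $k\ge k_0$, the function
\[
\Phi(\rho):=(\om\cdot\nu)^{2(k-k_0+1)}\,b_\nu^{(k)}
\]
is holomorphic on the disc $|\rho-\rho_*|\le R:=1/(2mk)$, and there
\[
\max|\Phi|\le C^k(2k)^{2k_0},\qquad |\Phi(\rho_*)|\ge C^{-k_0}k_0^{-3k_0}.
\]
\end{lemma}

\begin{proof}
Call a line \emph{resonant} if its momentum is a non-zero multiple of $\nu$. Any
other non-zero momentum satisfies $|\om\cdot\nu_\ell|\ge1/m$ at $\rho_*$. Since
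$|\nu_\ell|\le k$, it satisfies $|\om\cdot\nu_\ell|\ge1/(2m)$ on the whole disc.

In a tree contributing to $b_\nu^{(k)}$, choose a resonant line $\ell$ which is
not preceded by another one. By Lemma \ref{lem:bounds} with $N=1$, the subtree
with root line $\ell$ has order at least $|\nu_\ell|\ge k_0$. So the tree has at
most $k-k_0+1$ resonant lines, and $\Phi$ is holomorphic. On the boundary of the
disc $|\om\cdot\nu|=1/(2k)$, and no divisor is smaller. Hence \eqref{eq:upper}
gives the first estimate.

Only trees with exactly $k-k_0+1$ resonant lines contribute to $\Phi(\rho_*)$.
In such a tree the subtree above has order $k_0$, and all momenta outside it are
multiples of $\nu$. Since $|\nu|\ge2$, there is no leaf outside it, and all modes
outside it vanish. So the rest of the tree is a chain of trivial nodes, and
$\nu_\ell=\nu$. Apart from the divisors, each trivial node multiplies the
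$\be$-component by $M=\pm1$.

The subtree has order $|\nu|$ and momentum $\nu$. It therefore consists of $m$
nodes with mode $(1,0)$ and $n$ nodes with mode $(0,-1)$. These correspond to
the terms $\frac12\mu_j\ee^{\ii w_j\cdot\theta}$ of \eqref{eq:model}, with
$w_1=(1,0,1)$ and $w_2=(0,-1,1)$. The line $\ell$ contributes the factor $\ii$ to
the $\be$-component. Each of the other $k_0-1$ lines $\ell'$ contributes
$-w_i\cdot Qw_j/(\om\cdot\nu_{\ell'})^2$, where $i,j$ are the types of its ends.
Now
\[
w_1\cdot Qw_1=w_2\cdot Qw_2=1+\gamma\ge0,\qquad w_1\cdot Qw_2=1,
\]
so all non-zero contributions to $\Phi(\rho_*)$ have the same phase. We keep a
single subtree: its last node has type $1$ and is entered by $n$ lines from
nodes of type $2$, the first of which is entered by $m-1$ lines from leaves of
type $1$. Its combinatorial factor is at least $k_0^{-k_0}$, and each of its
divisors is at most $(Ck_0)^2$. This gives the second estimate.
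\end{proof}

We shall use the minimum modulus theorem \cite[Chapter I, Theorem 11]{L} in the
following form. There is an absolute constant $C_0$ such that, if $\Phi$ is
holomorphic on $|\rho-\rho_*|\le R$ and $\Phi(\rho_*)\ne0$, then
\begin{equation}\label{eq:cartan}
\log|\Phi(\rho)|\ge\log|\Phi(\rho_*)|-C_0\log\frac{\max|\Phi|}{|\Phi(\rho_*)|}
\end{equation}
on a subset of $[\rho_*-R/6,\rho_*+R/6]$ of measure at least $R/6$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Remark \ref{rmk:easy}, $\gev\le2$ almost everywhere. Suppose that $\gev<2$ on
a set of positive measure. Then for some $\delta>0$ and $k_1$ the set
\[
\mathcal E=\{\rho>0\text{ irrational}:\ \log\|u^{(k)}\|\le(2-\delta)k\log k
\ \text{ for all }k\ge k_1\}
\]
has a density point $\rho_0\in\mathcal E$. There are infinitely many coprime
$m,n\ge1$ with $|\rho_0-n/m|\le m^{-2}$. For these take $k=Jk_0$, with $J$ a
fixed integer. By Lemma \ref{lem:pole}, by \eqref{eq:cartan}, and because
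$|\om\cdot\nu|\le1/k$ on the disc, we have
\[
\log|b_\nu^{(k)}|\ge2(k-k_0)\log k-C_1(k+k_0\log k)
=\Big(2-\frac{2+C_1}{J}-\frac{C_1}{\log k}\Big)k\log k
\]
on a set of measure at least $R/6$, with $C_1$ independent of $J$. Fix
$J>2(2+C_1)/\delta$. For large $m$ this set is disjoint from $\mathcal E$. It
lies within distance $2m^{-2}$ of $\rho_0$, and $m^2R$ is bounded away from zero.
This is impossible at a density point.
\end{proof}

\section{Resummation of the formal expansion and its poles}\label{sec:4}

From now on $f_0$ and $f_1$ are fixed, and neither (a) nor (b) holds. We first
sum the chains of trivial nodes. We then show that the resulting rational
functions of $Q$ have poles arbitrarily close to the origin.

For $\nu\in S$ let $j(\nu)$ be the order of vanishing of $\hat f_\nu$ at $\be_0$,
and set $S_j:=\{\nu\in S:j(\nu)=j\}$. Since $f_1$ is real, $S_j=-S_j$. Define
\[
j_1:=\min\{j:S_j\ne\emptyset\},\qquad
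j_2:=\min\{j:S_0\cup\ldots\cup S_j\text{ contains two independent vectors}\}.
\]
The failure of (a) means that $j_1\le1$, and the failure of (b) that $j_2$ is
finite.

Replacing $(f,\e)$ with $(-f,-\e)$ if necessary, we may suppose that $M$ has a
positive eigenvalue. We can then fix $\eta\in\R^r$ with $\eta\cdot M\eta=1$ such
that
\begin{equation}\label{eq:kappa}
\hat f_\nu(\be_0+x\eta)=\kappa_\nu x^{j(\nu)}+O(x^{j(\nu)+1}),\qquad
\kappa_\nu\ne0,\qquad\text{for all }\nu\in S.
\end{equation}
Indeed it suffices to avoid the zeros of finitely many non-zero homogeneous
polynomials.

\subsection{Reduced trees}\label{sec:4.1}

Given symmetric $d\times d$ matrices $P_1,P_2$ and $c\in\R^d$, consider the family
\begin{equation}\label{eq:family}
Q=P+s\,\xi\xi^T,\qquad P:=\diag(z_1P_1+z_2P_2,\,0),\qquad\xi:=(z_3c,\eta),
\end{equation}
with complex parameters $z_1,z_2,z_3,s$. For $\nu\ne0$ define the formal power
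series in $\mu,z_1,z_2,z_3,s$
\[
y_\nu:=\sum_{k\ge1}M\eta\cdot b_\nu^{(k)}=\sum_{k\ge1}\MM\xi\cdot u_\nu^{(k)} .
\]
Since $\MM P=P\MM=0$ and $\xi\cdot\MM\xi=1$, one has
$Q(\MM Q)^n=s^{n+1}\xi\xi^T$ for $n\ge1$. So, with $x=\om\cdot\nu_\ell$, the sum
over all chains of trivial nodes inserted in a line $\ell$ is
\begin{equation}\label{eq:prop}
\sum_{n\ge0}\frac{Q(\MM Q)^n}{x^{2n+2}}
=\frac{1}{x^2}\,P+\frac{s}{x^2-s}\,\xi\xi^T .
\end{equation}

A \emph{reduced tree} is a tree without trivial nodes, in which each line with
non-zero momentum carries one of three labels. The \emph{$z_1$-lines} and
\emph{$z_2$-lines}, together called \emph{tangential}, have propagators
$z_1\diag(P_1,0)/x^2$ and $z_2\diag(P_2,0)/x^2$. The \emph{normal} lines have the
last term of \eqref{eq:prop} as propagator. Thus a tangential line acts on the
nodes at its ends by derivatives in $\al$ only. A normal line acts by
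\[
\xi\cdot\partial=z_3\,c\cdot\partial_\al+\eta\cdot\partial_\be .
\]
The series $y_\nu$ is a sum over reduced trees. Only those with a normal root
line survive, because $P\MM\xi=0$.

Fix a monomial $Z=\mu^Kz_1^{k_1}z_2^{k_2}z_3^{k_3}$. Only finitely many reduced
trees have $K$ nodes with non-zero mode. Hence the coefficient of $Z$ in $y_\nu$
is the Taylor series of a rational function of $s$,
\begin{equation}\label{eq:coeff}
[Z]\,y_\nu=\frac{s}{(\om\cdot\nu)^2-s}\,R_{\nu,Z}(\om,s).
\end{equation}
Each reduced tree adds to $R_{\nu,Z}$ a constant times the product of the scalar
factors $1/x^2$ and $s/(x^2-s)$ of its tangential and normal lines other than the
root line. We say that the tree \emph{contributes} if the constant is not zero.

\begin{defi}\label{def:sing}
The pair $(\nu,Z)$ is \emph{singular} if no contributing tree has a normal line
with momentum $\pm\nu$ besides the root line, and the rational function
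\[
R(\om):=R_{\nu,Z}\big(\om,(\om\cdot\nu)^2\big)
\]
does not vanish identically.
\end{defi}

This definition does not refer to a particular frequency vector. To verify it
we may therefore choose $\om$ as we please, and we shall take it close to a
resonance of low order.

\subsection{Blocks}\label{sec:4.2}

The \emph{blocks} of a reduced tree are the connected components left when the
tangential lines are deleted. For a node $v$, let $q_v$ be the number of
non-tangential lines which enter or exit $v$, the root line included. The
\emph{weight} $w(B)$ of a block $B$ is the number of its nodes with non-zero
mode, plus one if $B$ contains the root line. A tree which contributes to
\eqref{eq:coeff} has $k_1+k_2+1$ blocks, and their weights add up to $K+1$.

\begin{lemma}\label{lem:block}
Let $B$ be a block of a contributing tree. Then $B$ contains a node with non-zero
mode, and every such node $v$ satisfies
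\[
w(B)\ge q_v+1\ge j(\nu_v)+1 .
\]
If $w(B)=q_v+1$, then $B$ is a \emph{star} with centre $v$: every other node $v'$
of $B$ has non-zero mode and $q_{v'}=1$. In that case the root line, if it belongs
to $B$, exits $v$.
\end{lemma}

\begin{proof}
At most $q_v$ derivatives in $\be$ act on $v$, so $q_v\ge j(\nu_v)$ if
$\nu_v\ne0$. A node with zero mode is not an end of any tangential line, and it
has $p_v\ge2$; so it has $q_v\ge3$. Regard the root, if its line belongs to $B$,
as a further vertex of degree one. In a tree the sum of the degrees is twice the
number of vertices minus two. This gives
\[
w(B)=2+\sum_{v\in B,\ \nu_v\ne0}(q_v-1)+\sum_{v\in B,\ \nu_v=0}(q_v-2).
\]
If $B$ is a single node with $q_v=0$ there is nothing to prove. Otherwise all
terms of the first sum are non-negative and all terms of the second are positive,
and the assertions follow.
\end{proof}

The nodes of a star other than its centre will be called its \emph{tips}. We
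shall choose $K$ as small as Lemma \ref{lem:block} allows, so that all blocks
are stars.

\subsection{Two directions at the lowest order}\label{sec:4.3}

\begin{lemma}\label{lem:caseI}
Suppose $j_1=j_2$. For every non-resonant $\om$ one can choose $P_1,P_2,c$, from
a finite list independent of $\om$, so that there are singular pairs $(\nu,Z)$
with $|\om\cdot\nu|$ arbitrarily small.
\end{lemma}

\begin{proof}
Write $j=j_1\in\{0,1\}$. The convex hull of $S_j$ is a polytope of dimension at
least two, symmetric about the origin. The form $\nu\mapsto\om\cdot\nu$ vanishes
at no vertex and takes both signs. Since the graph of the edges is connected,
there is an edge $[\nu_a,\nu_b]$ with $(\om\cdot\nu_a)(\om\cdot\nu_b)<0$. For
each edge fix $h\in\R^d$ such that $h\cdot\nu\le1$ on the polytope, with equality
exactly on that edge. Note that $\nu_a$ and $\nu_b$ are independent.

Take $P_1=hh^T$, $P_2=0$ and $c=h$. For $l,n\ge1$ set
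\[
\nu=(j+1)l\,\nu_a+\big((j+1)n+1\big)\nu_b,\qquad K=(j+1)(l+n)+1,\qquad
Z=\mu^Kz_1^{l+n}z_3^{1-j}.
\]
The ratio $\om\cdot\nu_a/\om\cdot\nu_b$ is negative and irrational, so
$|\om\cdot\nu|$ can be made arbitrarily small. We show that $(\nu,Z)$ is singular.

\smallskip\noindent\emph{The contributing trees.}
The block containing the root line has weight at least $2$, and each of the other
$l+n$ blocks has weight at least $j+1$. The total is $K+1=(j+1)(l+n)+2$, so all
these bounds are attained. Hence the first block is a single node, the others
have $j+1$ nodes each, and no mode vanishes.

If $j=1$, all nodes have $q_v=1$, so all modes lie in $S_1$. If $j=0$, the root
line is the only normal line. It must supply the factor $z_3$, so no derivative in
$\be$ appears, and all modes lie in $S_0$. Since there are $K$ nodes and
$h\cdot\nu=K$, all modes lie on the edge. Then $h\cdot\nu_\ell$ is the number of
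nodes preceding $\ell$. In particular $\nu_\ell\ne0,\pm\nu$ for all lines other
than the root line.

Each derivative $h\cdot\partial_\al$ gives a factor $\ii$. So the constant
attached to a tree is $\prod_v\kappa_{\nu_v}/p_v!$ times a power of $\ii$ which
does not depend on the tree.

\smallskip\noindent\emph{The function $R$ is not zero.}
We evaluate $R$ at a vector $\om'$ with $\om'\cdot\nu_a=\sigma$ and
$\om'\cdot\nu_b=1$, and let $\sigma\to0^+$. All lines other than the root line
have $0<\om'\cdot\nu_\ell<\om'\cdot\nu$. So the scalar factors are positive for
tangential lines and negative for normal lines. They have finite non-zero limits,
with two exceptions:
\begin{itemize}
\item a tangential line has a factor of order $\sigma^{-2}$ if all nodes preceding
it have mode $\nu_a$;
\item for $j=1$, a normal line has a factor of order $\sigma^{-1}$ if all nodes
not preceding it have mode $\nu_a$.
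\end{itemize}
Assign a line of the first kind to the $j+1$ nodes of the block which it exits,
and a line of the second kind to the node which it enters. All these nodes have
mode $\nu_a$. No node is used twice. Indeed a node is entered by at most one
normal line, and a line of the second kind is preceded by some node with mode
different from $\nu_a$, so that its block is not exited by a line of the first
kind. Hence a tree with $A$ nodes of mode $\nu_a$ has value
$O(\sigma^{-2A/(j+1)})$.

Write $\nu_v=t_v\nu_a+(1-t_v)\nu_b$, with $0\le t_v\le1$. Then
$\sum_vt_v=(j+1)l$. So $A\le(j+1)l$, with equality only if all modes belong to
$\{\nu_a,\nu_b\}$. Thus the trees containing any other mode are $o(\sigma^{-2l})$.

The remaining trees have the same modes and the same number of normal lines, so
their values have the same phase. One of them is exactly of order $\sigma^{-2l}$:
take a last node with mode $\nu_b$, and attach to it $l$ blocks with all modes
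$\nu_a$ and $n$ blocks with all modes $\nu_b$. Hence $R\not\equiv0$.
\end{proof}

\subsection{One direction at the lowest order}\label{sec:4.4}

When $j_1<j_2$ the relevant trees no longer have a common phase. We shall compute
their sum, and conclude with the following fact.

\begin{lemma}\label{lem:moment}
Let $U,G,X$ be non-zero trigonometric polynomials on $\T$, with $U$ real and not
constant, and let $j\ge1$. Let $x_a,x_b$ be non-zero reals with irrational ratio.
For every $\delta>0$ there are integers $n\ge2$, $m$, and $l\ge0$ such that
$|nx_b+mx_a|<\delta$ and
\begin{equation}\label{eq:moment}
\int_\T G^nX^{nj-1}U^l\,\ee^{-\ii m\phi}\,d\phi\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a regular value $t$ of $U$ whose fibre $\{\phi_1,\ldots,\phi_L\}$ is
non-empty and contains no zero of $GX$. Suppose that, for a given pair $(n,m)$,
the integral vanishes for all $l$. By the Weierstrass theorem, the image under $U$
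of the measure $G^nX^{nj-1}\ee^{-\ii m\phi}d\phi$ is zero. Its density is
continuous near $t$, and its value at $t$ is
\begin{equation}\label{eq:char}
\sum_{i=1}^L\frac{\chi_i(n,m)}{X(\phi_i)\,|U'(\phi_i)|}=0,\qquad
\chi_i(n,m):=\big(G(\phi_i)X(\phi_i)^j\big)^n\,\ee^{-\ii m\phi_i}.
\end{equation}
The $\chi_i$ are distinct homomorphisms from $\Z^2$ to $\C\setminus\{0\}$.

Two consecutive convergents of $-x_b/x_a$, of high enough order, give a basis
$v_1,v_2$ of $\Z^2$ whose elements $(n,m)$ satisfy $n\ge1$ and
$|nx_b+mx_a|<\delta/(2L)$. If the lemma were false, \eqref{eq:char} would hold at
all the points $k_1v_1+k_2v_2$ with $1\le k_1,k_2\le L$. The points
$(\chi_i(v_1),\chi_i(v_2))\in\C^2$ are distinct and have non-zero coordinates. So
some linear combination of the monomials $x^{k_1}y^{k_2}$, $1\le k_1,k_2\le L$,
vanishes at all of them but the first. The same combination of the identities
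\eqref{eq:char} gives $1/(X(\phi_1)|U'(\phi_1)|)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:caseII}
Suppose $j_1<j_2$. There are $P_1,P_2,c$ such that, for every non-resonant $\om$,
there are singular pairs $(\nu,Z)$ with $|\om\cdot\nu|$ arbitrarily small.
\end{lemma}

\begin{proof}
Write $j=j_2$. The modes $\nu\in S$ with $j(\nu)<j$ are multiples of one primitive
vector $\nu_a$. Call a node \emph{slow} if its mode is in $\Z\nu_a$, and
\emph{fast} otherwise. Call a block fast if it contains a fast node, and slow
otherwise.

Choose $h\in\R^d$ whose orthogonal complement meets $\Z^d$ exactly in $\Z\nu_a$.
Normalise it so that the maximum of $h\cdot\nu$ over $S_j$ is $1$, and let
$\nu_b\in S_j$ attain the maximum. Choose $c$ with $c\cdot\nu_a=1$, and take
\[
P_1=hh^T,\qquad P_2=hc^T+ch^T .
\]
The derivative $h\cdot\partial_\al$ annihilates slow nodes. So in a contributing
tree both ends of a $z_1$-line, and at least one end of a $z_2$-line, are fast
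nodes. For $n\ge2$, $m\in\Z$ and $l\ge0$ set
\[
\nu=n\nu_b+m\nu_a,\qquad K=n(j+1)+l(j_1+1)-1,\qquad
Z=\mu^Kz_1^{n-1}z_2^{l}z_3^{(1-j_1)(nj-1)} .
\]

\smallskip\noindent\emph{The contributing trees.}
There are $n+l$ blocks. The $n-1$ $z_1$-lines form a forest on the set of blocks,
so at least $n$ blocks are fast. By Lemma \ref{lem:block}, fast blocks have weight
at least $j+1$ and slow blocks at least $j_1+1<j+1$. The total weight is $K+1$.
Hence there are exactly $n$ fast blocks and $l$ slow blocks, and all the bounds
are attained.

The $z_1$-lines therefore connect all the fast blocks, and no $z_2$-line can join
two of them. No line joins two slow blocks. So each slow block is attached to a
fast node by exactly one $z_2$-line, and this accounts for all $z_2$-lines.

Each fast block is a star whose centre $v$ is fast, with $q_v=j(\nu_v)=j$. The $j$
non-tangential derivatives at the centre must all act on $\be$, so they give no
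factor $z_3$. We claim that all tips have modes in $S_{j_1}$. For $j_1=1$ this
holds because they have $q_v=1$. For $j_1=0$ the slow blocks have weight one, so
they contain no normal line; in particular the root line is in a fast block. There
are then $nj-1$ tips, and the power $z_3^{nj-1}$ forces the derivative
$c\cdot\partial_\al$ at each of them. So their modes lie in $S_0$.

Thus the tips of the fast blocks are slow, no tangential line is attached to them,
and they are leaves. The only fast nodes are the $n$ centres. Since $h\cdot\nu=n$,
each centre has $h\cdot\nu_v=1$, that is $\nu_v\in\nu_b+\Z\nu_a$.

A slow block without the root line consists of a leaf with mode in $S_0$ if
$j_1=0$. If $j_1=1$ it consists of two nodes with modes in $S_1$, one of which is a
leaf. A slow block with the root line can occur only for $j_1=1$, and is a single
node. We conclude that every non-tangential line other than the root line exits a
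slow leaf. Hence it is normal, and its momentum differs from $\pm\nu$.

\smallskip\noindent\emph{The sum of their values.}
We evaluate $R$ at $\om'=h+\sigma c$ and let $\sigma\to0$. The scalar factor of a
normal line tends to $-1$. That of a $z_1$-line $\ell$ tends to $n_\ell^{-2}$,
where $n_\ell\ge1$ is the number of fast nodes preceding $\ell$. A $z_2$-line which
exits a slow block has momentum $m'\nu_a\ne0$ and factor $(m'\sigma)^{-2}$. If the
root line is in a slow block, one $z_2$-line has a bounded factor, and the value
of the tree is $O(\sigma^{-2l+2})$. So only trees with the root line in a fast
block contribute to the limit of $\sigma^{2l}R$.

To sum over the modes we introduce the trigonometric polynomials
\[
W(\phi):=\sum_{m'\nu_a\in S_{j_1}}\kappa_{m'\nu_a}\,\ee^{\ii m'\phi},\qquad
G(\phi):=\sum_{\nu_b+m'\nu_a\in S_j}\kappa_{\nu_b+m'\nu_a}\,\ee^{\ii m'\phi},
\]
with $\kappa_\nu$ as in \eqref{eq:kappa}. Both are non-zero, and $W$ is real with
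zero average. Define $X$ and $U$, the latter with zero average, by
\[
X=-W',\quad U''=-W'\quad\text{if }j_1=0;\qquad\quad
X=-W,\quad U''=WW'\quad\text{if }j_1=1 .
\]
Then $X\ne0$, and $U$ is real and not constant. In the limit, a tip with its normal
line gives the factor $X$. A slow block with its $z_2$-line gives $\sigma^{-2}U$,
times a derivative $h\cdot\partial_\al$ at the fast node which it enters. Each such
derivative produces a factor $\ii$.

Consider a centre entered by $l'$ $z_2$-lines and $p'$ $z_1$-lines. Sum over the
orderings of its entering lines, and include its tips and the slow blocks attached
to it. Apart from the factor $\sigma^{-2l'}$, the result is
\[
\frac{GX^j}{p'!}\,\frac{(\ii U)^{l'}}{l'!},
\]
with $X^j$ replaced by $jX^{j-1}$ for the centre from which the root line exits.
Each $z_1$-line gives $-n_\ell^{-2}$. Summing over the distributions of the $l$
slow blocks among the $n$ centres, and taking the harmonic $m$, we find
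\begin{equation}\label{eq:limit}
\lim_{\sigma\to0}\sigma^{2l}R(h+\sigma c)
=j\,(-1)^{n-1}T_n\,\frac{(\ii n)^l}{l!}\;
\frac1{2\pi}\int_\T G^nX^{nj-1}U^l\,\ee^{-\ii m\phi}\,d\phi .
\end{equation}
Here $T_n>0$ is the sum, over the planar rooted trees with $n$ nodes, of
$\prod_v(p_v!)^{-1}\prod_\ell n_\ell^{-2}$, the root line being omitted from the
second product.

Now apply Lemma \ref{lem:moment} with $x_a=\om\cdot\nu_a$ and $x_b=\om\cdot\nu_b$.
It gives $n,m,l$ for which $|\om\cdot\nu|$ is as small as we like and
\eqref{eq:limit} is not zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:4.5}

By Remark \ref{rmk:easy}, only the second assertion is left. Lemmas
\ref{lem:caseI} and \ref{lem:caseII} use finitely many families \eqref{eq:family},
each with countably many singular pairs. The corresponding functions $R$ are
non-zero homogeneous rational functions of $\om$. Let $\NN$ be the union of the real
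zero sets of their numerators.

Fix a non-resonant $\om\notin\NN$, and regard the components of $u_\nu^{(k)}$ as
polynomials in $\mu$ and in the entries of $Q$. We claim that there is no $C$ such
that
\begin{equation}\label{eq:absurd}
\|u_\nu^{(k)}\|_*\le C^k\qquad\text{for all }k\text{ and }\nu .
\end{equation}

Suppose that there is. By homogeneity, $\sum_ku_\nu^{(k)}$ then converges for
$|\mu|<1$ and $\max|Q_{ij}|<1/C$. Take the family \eqref{eq:family} associated with
$\om$ by Lemma \ref{lem:caseI} or Lemma \ref{lem:caseII}. Each $y_\nu$ is
holomorphic on a polydisc $|\mu|,|z_1|,|z_2|,|z_3|,|s|<\delta$, with $\delta>0$
independent of $\nu$. So each coefficient $[Z]\,y_\nu$ is holomorphic for
$|s|<\delta$.

Choose a singular pair with $(\om\cdot\nu)^2<\delta$. The function
$R_{\nu,Z}(\om,\cdot)$ is regular at $s=(\om\cdot\nu)^2$, by Definition
\ref{def:sing} and because $\om$ is non-resonant. It does not vanish there, because
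$\om\notin\NN$. By \eqref{eq:coeff}, $[Z]\,y_\nu$ has a pole at that point. This
contradiction proves the claim.

Hence there are orders $k_n\to\infty$, and components $P_n$ of Fourier coefficients
of $u^{(k_n)}$, with $\|P_n\|_*\ge\exp(n^3k_n)$. By Lemma \ref{lem:bounds}, $P_n$
has degree at most $4k_n$. By Lemma \ref{lem:polar}, for all $(Q,\mu)$ outside a
pluripolar set and all large $n$,
\[
\|u^{(k_n)}\|^{1/k_n}\ge|P_n(Q,\mu)|^{1/k_n}\ge\exp(n^3-4n^2).
\]
So the series diverges.\qed

\begin{rmk}
The proof does not describe the exceptional pluripolar set. So it does not decide
the question for arbitrarily prescribed $f$, $Q$ and $\om$, and Theorem \ref{thm:3}
needed a separate argument for this reason. Nor do we know whether $\NN$ has to
contain any non-resonant vector; this would require control of the zeros of the
functions $R$. The invertibility of $M$ has been used throughout, and degenerate
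critical points of $f_0$ are not covered.
\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{BL} A.P. Bustamante, R. de la Llave,
\emph{A simple proof of Gevrey estimates for expansions of quasi-periodic orbits:
dissipative models and lower dimensional tori}, arXiv:2303.17291 (2023).

\bibitem{CFG} L. Corsi, R. Feola, G. Gentile,
\emph{Lower-dimensional invariant tori for perturbations of a class of non-convex
Hamiltonian functions}, J. Stat. Phys. \textbf{150} (2013), 156--180.

\bibitem{CGGG} O. Costin, G. Gallavotti, G. Gentile, A. Giuliani,
\emph{Borel summability and Lindstedt series},
Comm. Math. Phys. \textbf{269} (2007), 175--193.

\bibitem{D} A.M. Davie, \emph{The critical function for the semistandard map},
Nonlinearity \textbf{7} (1994), 219--229.

\bibitem{E} L.H. Eliasson,
\emph{Absolutely convergent series expansions for quasi periodic motions},
Math. Phys. Electron. J. \textbf{2} (1996), paper 4.

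\bibitem{GG} G. Gallavotti, G. Gentile,
\emph{Hyperbolic low-dimensional invariant tori and summations of divergent series},
Comm. Math. Phys. \textbf{227} (2002), 421--460.

\bibitem{G} G. Gentile, \emph{Quasi-periodic motions in dynamical systems. Review of
a renormalisation group approach}, J. Math. Phys. \textbf{51} (2010), 015207.

\bibitem{I} Yu.S. Ilyashenko, \emph{Divergence of series reducing an analytic
differential equation to linear normal form at a singular point},
Funct. Anal. Appl. \textbf{13} (1979), 227--229.

\bibitem{JLZ} \`A. Jorba, R. de la Llave, M. Zou,
\emph{Lindstedt series for lower-dimensional tori}, in: Hamiltonian systems with
three or more degrees of freedom, Kluwer, Dordrecht, 1999, 151--167.

\bibitem{K} M. Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{KT} V.V. Kozlov, D.V. Treshchev,
\emph{On the integrability of Hamiltonian systems with toral position space},
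Math. USSR-Sb. \textbf{63} (1989), 121--139.

\bibitem{L} B.Ya. Levin, \emph{Distribution of zeros of entire functions},
American Mathematical Society, Providence, 1980.

\bibitem{Ma} K. Mahler, \emph{On some inequalities for polynomials in several
variables}, J. London Math. Soc. \textbf{37} (1962), 341--344.

\bibitem{Mo} J. Moser, \emph{Convergent series expansions for quasi-periodic
motions}, Math. Ann. \textbf{169} (1967), 136--176.

\bibitem{PM} R. P\'erez-Marco, \emph{Total convergence or general divergence in
small divisors}, Comm. Math. Phys. \textbf{223} (2001), 451--464.

\bibitem{T} D.V. Treshchev, \emph{The mechanism of destruction of resonance tori of
Hamiltonian systems}, Math. USSR-Sb. \textbf{68} (1991), 181--203.

\end{thebibliography}

\end{document}
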